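\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textsc{#1.}\,\ }{\ \textsc{q.e.d.}\medskip}

\newcommand{\ZF}{\textbf{ZF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{When Are There Enough Injective Sheaves?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Derived functors rest on Grothendieck's theorem that an abelian category with a generator and exact filtered colimits has enough injective objects. This theorem cannot be proved in ZF. We determine how much choice it needs: over ZF it is equivalent to its special case for abelian groups, and indeed to the statement that the single group $\Q/\Z$ embeds into an injective group. In particular, the Boolean prime ideal theorem suffices for injective resolutions of sheaves on every site.

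We also show that set forcing cannot change the truth value of Grothendieck's theorem. The theorem is strictly weaker than the prime ideal theorem: it holds in a model of ZF none of whose set forcing extensions satisfies the latter. On the other hand it does not follow from the existence of a non--zero injective group, since the primes that occur as orders of elements of injective groups can be prescribed at will.
\end{abstract}

\section{Introduction}

How much choice does it take to have derived functors? Baer \cite{Baer} proved that every module embeds into an injective one. Grothendieck \cite{Tohoku} extended this to the abelian categories now named after him, and thereby made it possible to define the cohomology of sheaves on an arbitrary site. Both theorems are proved with Zorn's lemma, and the usual proofs of the second use it afresh. They form maximal essential extensions, or apply a version of Baer's criterion to a long chain of pushouts, or pass to a Boolean--valued universe in which choice holds \cite{Barr}. Godement's reduction of sheaves to groups is available only when there are enough points.

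It was with this application in mind that Aczel, van den Berg, Granstr\"om and Schuster \cite{ABGS} asked whether constructive set theory has enough injective sets. They showed that this is unprovable in \textbf{CZF}; related results for types are in \cite{dJE}. For abelian categories there is an obstacle even after excluded middle and power set have been granted. Blass \cite{Blass} built a model of \ZF{} without non--zero injective abelian groups, and showed that the injectivity of all divisible groups is equivalent to the axiom of choice. He also proved that there are enough injective abelian groups under his axiom SVC of small violations of choice. Blechschmidt \cite{Blech} tried flabby resolutions in place of injective ones and met Zorn's lemma again. McLarty \cite{McLarty} removed replacement from the theory, but kept choice. We know of no earlier determination of the amount of choice in Grothendieck's theorem.

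We will show that it needs no more choice than the case of abelian groups. More precisely, \ZF{} proves that every Grothendieck category has an injective cogenerator as soon as $\Q/\Z$ embeds into an injective abelian group (Theorem \ref{main}). Hence the Boolean prime ideal theorem BPI suffices for the derived functors of sheaf theory, whether or not the site has points (Corollary \ref{derived}). The idea is that one injective module provides a choice function for all its extension problems, and that this much choice is enough to find idempotents. An idempotent then does the work of the injective hull.

We go on to locate the principle thus isolated. It is invariant under set forcing (Theorem \ref{forcing}), so that it holds whenever BPI can be forced; this strengthens Blass's positive result. The converse fails (Theorem \ref{tree}), and in particular the principle implies neither BPI nor SVC. Nor does it follow from the existence of a non--zero injective group (Theorem \ref{spectrum}). All our results are classical, and we do not obtain a constructive account of cohomology.

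\section{Preliminaries}

\subsection{Choice Principles}

Up to the end of Section \ref{secforcing} we work in \ZF. We write $\T$ for the circle group $\mathbb{R}/\Z$, and consider the following statements:

\begin{itemize}
\item[---] EIA: every abelian group embeds into an injective abelian group;
\item[---] BPI: every non--trivial Boolean algebra has an ultrafilter;
\item[---] SVC: there is a set $S$ such that every non--empty set is a surjective image of $S\times\eta$ for some ordinal $\eta$.
\end{itemize}

\noindent BPI is equivalent to the compactness of propositional logic, and to Tychonoff's theorem for compact Hausdorff spaces \cite{JechAC}. A statement is \emph{forceable} if it is forced by some condition in some set--sized forcing. Under SVC the axiom of choice is forceable, by making $S$ countable \cite{Blass}.

\subsection{Injective Modules}

Modules are right modules. An \emph{extension problem} for a module $I$ consists of modules $A\subseteq C$ and a homomorphism $f:A\to I$; a \emph{solution} is a homomorphism $C\to I$ that extends $f$. The module $I$ is \emph{injective} if all its extension problems have solutions. The next two lemmas are folklore; for vector spaces the first is close to \cite{Morillon}.

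\begin{lemma}\label{uniform}
Let $I$ be an injective module. For every set--indexed family of extension problems for $I$ there is a family of solutions. In particular, every power $I^X$ is injective.
\end{lemma}

\begin{proof}
Given problems $(A_d\subseteq C_d,f_d)$, extend the induced map $\bigoplus_dA_d\to I$ to $\bigoplus_dC_d$, and restrict to the summands. A problem for $I^X$ is an $X$--indexed family of problems for $I$.
\end{proof}

\begin{lemma}\label{basic}
Let $E$ be an injective abelian group.
\begin{enumerate}
\item If every non--zero cyclic subgroup of an abelian group $A$ has a non--zero homomorphism to $E$, then $A$ embeds into an injective group.
\item For every ring $R$, the $R$--module $\Hom_\Z(R,E)$ is injective. Every $R$--module whose additive group embeds into $E$ embeds into this module.
\item For every subring $\Lambda$ of $\Q$, the group $\Hom_\Z(\Lambda,E)$ is injective.
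\end{enumerate}
Moreover, $\mathrm{BPI}$ implies that $\T$ is injective.
\end{lemma}

\begin{proof}
In part 1 the homomorphisms extend to $A$, so evaluation embeds $A$ into $E^{\Hom(A,E)}$. Part 2 follows from $\Hom_R(C,\Hom_\Z(R,E))\cong\Hom_\Z(C,E)$. Part 3 follows from $\Hom(C,\Hom(\Lambda,E))\cong\Hom(C\otimes\Lambda,E)$ and the exactness of localisation.

Now assume BPI, and let $(A\subseteq C,f)$ be a problem for $\T$. For finite $X\subseteq C$ we can extend $f$ to $A+\langle X\rangle$, one generator at a time, because $\T$ is divisible. The maps $C\to\T$ that restrict to such an extension form a non--empty closed subset of the compact space $\T^C$. These subsets have the finite intersection property, and any point of their intersection is a solution.
\end{proof}

\subsection{Grothendieck Categories}

A \emph{Grothendieck category} is a locally small abelian category $\mathcal{A}$ with set--indexed colimits, in which filtered colimits are exact, and which has a \emph{generator}: an object $U$ for which $\Hom(U,-)$ is faithful. As usual without choice, colimits and finite limits are given as operations. Statements about all such categories are schemes over definable classes. The sheaves of modules on a small ringed site form a Grothendieck category in \ZF, for the plus construction involves no choices.

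Fix $\mathcal{A}$ and $U$, set $R=\End(U)$, and regard $H=\Hom(U,-)$ as a functor to $R$--modules. We need a part of the Gabriel--Popescu theorem \cite{GP}. We include the standard argument to make plain that it uses neither choice nor injectives.

\begin{lemma}\label{gp}
The functor $H$ is full and faithful, and has a left adjoint $T$. The unit $\eta_N:N\to HT(N)$ has the following properties:
\begin{enumerate}
\item If $H(A)$ is a submodule of $N$, then $H(A)\cap\ker\eta_N=0$.
\item If $\eta_N$ has a left inverse, then $N\cong H(Q)$ for a direct summand $Q$ of $T(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U^{(X)}$ for the sum of $X$ copies of $U$, with injections $\iota_x$. Identify the free module $R^{(X)}$ with the submodule of $H(U^{(X)})$ consisting of the finite sums $\sum\iota_xr_x$. For any $g:W\to U^{(X)}$, exactness of filtered colimits makes $W$ the union of the preimages of the finite subsums. Since $U$ is a generator,
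\begin{equation}\label{cover}
\text{the maps }w:U\to W\text{ with }gw\in R^{(X)}\text{ are jointly epic.}
\end{equation}

Let $\varphi:H(A)\to H(B)$ be linear. Define $a:U^{(H(A))}\to A$ and $b:U^{(H(A))}\to B$ by $a\iota_x=x$ and $b\iota_x=\varphi(x)$. Then $a$ is epic. If $a$ kills $\sum\iota_xr_x$, then so does $b$; hence $b$ kills $\ker a$ by (\ref{cover}). So $b=\psi a$ for some $\psi$, and $H(\psi)=\varphi$. Thus $H$ is full.

For a module $N$ let $N'$ be the kernel of $R^{(N)}\to N$, and let $\rho:U^{(N')}\to U^{(N)}$ be the map with $\rho\iota_y=y$. Define $T(N)$ as the cokernel of $\rho$. Maps $T(N)\to B$ correspond to linear maps $N\to H(B)$, and $\eta_N(x)$ is the class of $\iota_x$.

Part 1. Let $x\in H(A)$ with $\eta_N(x)=0$. Form the pullback $W$ of $\iota_x$ and $\rho$, with projections $r:W\to U$ and $g:W\to U^{(N')}$. As $\iota_x$ factors through $\im\rho$, the map $r$ is epic. If $gw\in R^{(N')}$, then $\iota_xrw=\rho gw\in N'$, which says that $xrw=0$. By (\ref{cover}) we get $xr=0$, and so $x=0$.

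Part 2. The module $N$ is isomorphic to the image of an idempotent endomorphism of $HT(N)$. This is $H(e)$ for an idempotent $e$ of $T(N)$, and we take $Q=\im e$.
\end{proof}

\section{Injective Objects and Idempotents}

With Zorn's lemma the following is a form of the exchange property of injective modules \cite{Warfield}, and is proved with injective hulls. Our proof is modelled on Ellis's construction of idempotents in compact semigroups \cite{Ellis}. Di Nasso and Tachtsis \cite{DT} observed that in that construction Zorn's lemma can give way to a recursion guided by a choice function, and idempotents also underlie Hamana's injective envelopes \cite{Hamana}. Here injectivity supplies both the compactness and the choice function.

\begin{lemma}\label{split}
Let $I$ be an injective module, and $K_0,F_0$ submodules with $K_0\cap F_0=0$. Then $I=K\oplus F$ for some submodules $K\supseteq K_0$ and $F\supseteq F_0$.
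\end{lemma}

\begin{proof}
Let $\mathcal{D}$ be the set of pairs $(K,F)$ of submodules of $I$ with $K\cap F=0$, ordered by componentwise inclusion. It is closed under unions of non--empty chains. By Lemma \ref{uniform} there is a function that assigns to every $(K,F)\in\mathcal{D}$ an endomorphism $\varphi$ of $I$ which is zero on $K$ and the identity on $F$. With this $\varphi$ set
\[
\Phi(K,F)=\begin{cases}(\ker\varphi^2,\,F)&\text{if }\ker\varphi^2\neq K,\\ (K,\,\im\varphi)&\text{if }\ker\varphi^2=K.\end{cases}
\]
We have $K\subseteq\ker\varphi\subseteq\ker\varphi^2$ and $F\subseteq\im\varphi$, so $\Phi$ can only enlarge a pair. Its values lie in $\mathcal{D}$. In the first case this is because $\varphi^2$ is the identity on $F$. In the second case, if $\varphi(x)\in K$, then $x\in\ker\varphi^2=K$, and so $\varphi(x)=0$.

Iterate $\Phi$ along the ordinals from $(K_0,F_0)$, taking unions at limits. By Hartogs's theorem we reach a fixed point $(K,F)$. It must fall under the second case, so $\ker\varphi=K$ and $\im\varphi=F$. As $\varphi$ is the identity on its image, it is idempotent, and $I=K\oplus F$.
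\end{proof}

\noindent No maximality is claimed for $K$: to enlarge it further we would have to choose an element.

\begin{proposition}\label{object}
Let $A$ be an object of a Grothendieck category with generator $U$. If the abelian group $\Hom(U,A)$ embeds into an injective abelian group, then $A$ embeds into an object $Q$ for which $H(Q)$ is an injective module. Every object $Q$ of this kind is injective.
\end{proposition}

\begin{proof}
By Lemma \ref{basic} we may regard $H(A)$ as a submodule of an injective module $I$. By Lemma \ref{gp} it meets $\ker\eta_I$ trivially. Lemma \ref{split} thus gives
\[
I=K\oplus F\,,\qquad \ker\eta_I\subseteq K\,,\qquad H(A)\subseteq F\,.
\]
The summand $F$ is injective. By naturality $\ker\eta_F\subseteq F\cap\ker\eta_I=0$, so $\eta_F$ has a left inverse. Hence $F\cong H(Q)$ for some $Q$, again by Lemma \ref{gp}. The embedding $H(A)\to H(Q)$ comes from a map $A\to Q$, which is monic because $H$ is faithful. Finally, $H$ preserves monomorphisms and is full and faithful; so $Q$ is injective whenever $H(Q)$ is.
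\end{proof}

\begin{theorem}\label{main}
Each of the following is equivalent to $\mathrm{EIA}$:
\begin{enumerate}
\item The group $\Q/\Z$ embeds into an injective abelian group.
\item On every small ringed site there are enough injective sheaves of modules.
\item Every Grothendieck category has enough injective objects.
\item Every Grothendieck category has an object $Q$ such that all powers of $Q$ exist and are injective, and the evaluation map $A\to Q^{\Hom(A,Q)}$ is monic for every object $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each item implies the one before it, and item 1 implies EIA by part 1 of Lemma \ref{basic}. It remains to derive item 4 from EIA.

For a right ideal $\mathfrak{a}$ of $R$ let $U_{\mathfrak a}$ be the cokernel of the canonical map $U^{(\mathfrak a)}\to U$. By Proposition \ref{object} we can embed $\bigoplus_{\mathfrak a}U_{\mathfrak a}$ into an object $Q$ for which $H(Q)$ is injective.

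Let $X$ be a set and $N=H(Q)^X$. Each projection $N\to H(Q)$ factors uniquely through $\eta_N$, which yields a left inverse of $\eta_N$. By Lemma \ref{gp} there is a canonical object $Q'$ with $H(Q')\cong N$. It is a power $Q^X$ because $H$ is full and faithful, and it is injective by Lemma \ref{uniform} and Proposition \ref{object}.

Now let $x:U\to A$ be non--zero, and $\mathfrak a=\{r\in R:xr=0\}$. Since $U$ is a generator, $\im x\cong U_{\mathfrak a}$. The resulting embedding of $\im x$ into $Q$ extends to some $f:A\to Q$, and $fx\neq0$. So the kernel of the evaluation map receives no non--zero map from $U$, and is therefore zero.
\end{proof}

\noindent In other words, over \ZF{} Grothendieck's theorem and Baer's theorem are the same choice principle.

\begin{corollary}\label{derived}
Assume $\mathrm{BPI}$, or merely $\mathrm{EIA}$. Then every Grothendieck category has functorial injective resolutions, and every left exact functor from it to an abelian category has right derived functors, which form a universal $\delta$--functor.
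\end{corollary}

\begin{proof}
Under BPI the group $\T$ is injective, and it contains $\Q/\Z$. The embedding in item 4 of Theorem \ref{main} is natural in $A$; applying it to successive cokernels gives the resolutions. The classical proofs of the remaining assertions solve only finitely many extension problems in order to reach any given degree, and the maps they induce in cohomology do not depend on the solutions.
\end{proof}

\noindent This concerns the existence of cohomology. Familiar vanishing theorems, even for discrete spaces, may still require choice \cite{Blass83}.

The iteration in Lemma \ref{split} is an instance of the Bourbaki--Witt principle, which fails in some toposes \cite{BL}. We do not know whether Theorem \ref{main} can be proved in \textbf{IZF}.

\section{Injective Groups and Forcing}\label{secforcing}

Let $\dot E$ be a name which a condition $q$ forces to be an abelian group. Write $E_q$ for the group of names of elements of $\dot E$, modulo equality forced by $q$. It is a set, since the class of a name $\dot x$ is canonically represented by the set of pairs $(r,\dot y)$ such that $r\le q$, the name $\dot y$ occurs in $\dot E$, and $r\Vdash\dot x=\dot y$.

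Over a complete Boolean algebra $\mathbb{B}$, a name $\dot E$ for a group thus yields a sheaf $b\mapsto E_b$ on $\mathbb{B}$. Conversely a sheaf yields a name, for its stalk at the generic filter. This is the usual equivalence between abelian groups in the $\mathbb{B}$--valued universe and abelian sheaves on $\mathbb{B}$ \cite[Appendix]{Bell}. In view of the canonical representatives it requires no choice.

\begin{theorem}\label{forcing}
For every set--sized forcing $\PP$ the following are equivalent:
\begin{enumerate}
\item $\mathrm{EIA}$ holds.
\item Every condition in $\PP$ forces $\mathrm{EIA}$.
\item Some condition in $\PP$ forces $\mathrm{EIA}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume EIA, and let $\mathbb{B}$ be the Boolean completion of $\PP$. By Theorem \ref{main} the constant sheaf $\Q/\Z$ on $\mathbb{B}$ embeds into an injective sheaf, with corresponding name $\dot E$. Suppose that $b\in\mathbb{B}$ forces given names to form an extension problem for $\dot E$. Replace them by the zero problem outside $b$. We obtain an extension problem for sheaves, whose solution provides a name for a solution below $b$. So $\dot E$ is forced to be injective; this step is a case of a theorem of Harting, for which see \cite{Blech}. Item 2 now follows from Theorem \ref{main} applied in the extension, and it implies item 3.

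Assume item 3. Then some $p$ forces that a name $\dot E$ is an injective group into which a named map embeds $\Q/\Z$. Each $E_q$ with $q\le p$ contains a copy of $\Q/\Z$, so it suffices to show that one of these groups is injective.

Suppose that none is. By collection there is a set $D$ of tuples $d=(q_d,A_d,C_d,f_d)$, each giving an unsolvable problem for $E_{q_d}$, such that every $q\le p$ occurs as some $q_d$. In the extension, each $d$ with $q_d$ in the generic filter gives a problem for $\dot E$, by composing $f_d$ with the evaluation of names. By Lemma \ref{uniform} these problems have a family of solutions. Hence some $r\le p$ forces some name $\dot g$ to be such a family. Take $d\in D$ with $q_d=r$. Then $c\mapsto\dot g_d(\check c)$ is a homomorphism $C_d\to E_r$ that extends $f_d$, a contradiction.
\end{proof}

\begin{corollary}
If $\mathrm{BPI}$ is forceable, then every Grothendieck category has enough injective objects. In particular this is so under $\mathrm{SVC}$.
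\end{corollary}

\section{Injectivity versus Compactness}

We have arrived at the implications
\[
\mathrm{SVC}\ \Rightarrow\ \mathrm{BPI}\text{ is forceable}\ \Rightarrow\ \mathrm{EIA}\ \Rightarrow\ \text{there is a non--zero injective group.}
\]
We now show that neither of the last two can be reversed. Since SVC holds in every set--sized symmetric extension of a model of \textbf{ZFC}, we follow Blass \cite{Blass} in using inner models of Easton extensions.

Extension problems in these models will be solved by averaging. K\'atay, T\'oth and Vidny\'anszky \cite{KTV} used cyclic groups of large prime order in this way to separate BPI from the compactness of linear equations over finite fields. For $\T$ we cannot divide by any prime. We use instead the Euler characteristic of a tree, in the spirit of the integer--valued measures of Harman and Snowden \cite{HarSno}. From here on the ambient theory is \textbf{ZFC}.

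\subsection{Means}

Let $\Gamma$ be a group of permutations of a set $M$, and $\Lambda$ a subring of $\Q$. For finite $A\subseteq M$ write $\Gamma|A$ for the set of restrictions to $A$ of elements of $\Gamma$. A \emph{$\Lambda$--mean} for $\Gamma$ assigns to every such $A$ a finite formal $\Lambda$--linear combination $\nu_A$ of elements of $\Gamma|A$ such that

\begin{itemize}
\item[---] the coefficients of $\nu_A$ add up to $1$;
\item[---] if $\gamma\in\Gamma$ and $\gamma A\subseteq B$, then the map $f\mapsto f\circ\gamma|A$ sends $\nu_B$ to $\nu_A$.
\end{itemize}

\noindent It suffices to define $\nu_A$ for $A$ in a cofinal $\Gamma$--invariant family of finite sets. Given means for a family of permutation groups, their product is a mean for the product group acting on the disjoint union.

Let $\psi$ be a function from $\Gamma$ to a $\Lambda$--module such that $\psi(\gamma)$ depends only on $\gamma|A$. We write $\int\psi(\gamma)\,d\gamma$ for the linear combination of its values prescribed by $\nu_A$. By the second condition this does not depend on $A$, and
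\begin{equation}\label{inv}
\int\psi(\gamma\delta)\,d\gamma=\int\psi(\gamma)\,d\gamma\qquad(\delta\in\Gamma)\,.
\end{equation}
We say that $\Gamma$ is \emph{$\Lambda$--averageable} if it has a $\Lambda$--mean, and every finite subset of $M$ lies in a finite set whose pointwise stabiliser has a $\Lambda$--mean.

\begin{example}\label{cyclic}
If $1/p\in\Lambda$, then $\Z/p$ acting on itself is $\Lambda$--averageable: take the uniform average.
\end{example}

The \emph{ordered tree} is the connected acyclic graph, properly coloured with two colours, in which the neighbours of each vertex carry a linear order isomorphic to $\Q$. Embeddings and automorphisms are to preserve edges, colours and orders. Every embedding of a finite subtree extends to an automorphism, as one sees by working outwards and using the homogeneity of $\Q$.

\begin{lemma}\label{mean}
The automorphism group $\Gamma$ of the ordered tree $M$ is $\Z$--averageable.
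\end{lemma}

\begin{proof}
\emph{Intervals.} Fix adjacent vertices $v_0,v_1$. In every open interval $L$ of neighbours of a vertex choose a point $o(L)$, such that $o(L)=v_{1-i}$ if $L$ consists of all neighbours of $v_i$. Let $L^-$ and $L^+$ be the parts of $L$ below and above $o(L)$. We define integer combinations $\mu^L_n$ of increasing $n$--tuples from $L$. Let $\mu_0^L$ be the empty tuple, and for $n\ge1$ let
\[
\mu^L_n=\sum_{k=1}^{n}x^n_k-\sum_{k=1}^{n-1}y^n_k\,,\qquad
x^n_k=\mu^{L^-}_{k-1}\cdot o(L)\cdot\mu^{L^+}_{n-k}\,,\qquad
y^n_k=\mu^{L^-}_{k}\cdot\mu^{L^+}_{n-k}\,.
\]
Here the dot is concatenation, extended multilinearly, and we use the notation $y^n_k$ for $0\le k\le n$. The coefficients of $\mu_n^L$ add up to $1$, and $\mu_1^L=o(L)$.

We claim that deleting the $j$--th entry sends $\mu^L_n$ to $\mu^L_{n-1}$. This is clear for $n=1$, so let $n\ge2$. By induction the deletion sends $x^n_k$ to $x^{n-1}_{k-1}$, $y^{n-1}_{j-1}$ or $x^{n-1}_k$ according as $j<k$, $j=k$ or $j>k$. For $0<k<n$ it sends $y^n_k$ to $y^{n-1}_{k-1}$ or $y^{n-1}_k$ according as $j\le k$ or $j>k$. The two sums therefore become
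\[
\sum_{k=1}^{n-1}x^{n-1}_k+y^{n-1}_{j-1}\qquad\text{and}\qquad\sum_{k=1}^{n-2}y^{n-1}_k+y^{n-1}_{j-1}\,,
\]
which proves the claim.

\emph{Stabilisers.} Let $S\subseteq A$ be non--empty finite subtrees, and $f:S\to M$ an embedding. We define a combination $\nu(A,f)$ of embeddings $A\to M$ extending $f$, by treating the vertices $x$ of $A$ in order of distance from $S$. When $x$ is treated, it has already been placed. So have its neighbours in $S$ if $x\in S$, and its neighbour in the direction of $S$ otherwise. The images of these neighbours cut the neighbours of the image of $x$ into intervals, and the order at $x$ allots each remaining neighbour of $x$ in $A$ to one interval. If $n$ neighbours are allotted to $L$, place them according to $\mu^L_n$. Expand multilinearly.

The coefficients of $\nu(A,f)$ add up to $1$, and the construction respects isomorphisms of the data $(A,S,f)$. If $x\notin S$ is a leaf of $A$, then by the claim restriction sends $\nu(A,f)$ to $\nu(A\setminus\{x\},f)$. Any subtree of $A$ is reached by deleting leaves. So $A\mapsto\nu(A,\mathrm{id}_S)$ is a mean for the pointwise stabiliser of $S$.

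\emph{The whole group.} For a vertex or edge $z$ of a non--empty finite subtree $A$, let $f_z$ be the unique colour--preserving map from $z$ into $\{v_0,v_1\}$. Set
\[
\nu_A=\sum_{x\text{ a vertex of }A}\nu(A,f_x)\ -\sum_{e\text{ an edge of }A}\nu(A,f_e)\,.
\]
The coefficients add up to $1$, because $A$ has one vertex more than it has edges. The definition respects isomorphisms. If $x$ is a leaf of $A$ on the edge $e$, then $\nu(A,f_x)=\nu(A,f_e)$ by the choice of $o$. These two terms cancel, and the others restrict to the terms of $\nu_{A\setminus\{x\}}$. Hence $\nu$ is a mean for $\Gamma$.
\end{proof}

\subsection{Symmetric Models}

As is customary, we force over a countable transitive model $V$ of \textbf{ZFC} with GCH. The uncountable regular cardinals of $V$ are called \emph{levels}. Suppose that to each level $\kappa$ we have assigned, definably in $V$, a non--empty countable set $M_\kappa$ and a group $\Gamma_\kappa$ of permutations of it.

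An \emph{index} is a triple $(\kappa,a,\xi)$ with $a\in M_\kappa$ and $\xi<\kappa^+$. The indices with given $\kappa$ and $a$ form the \emph{cell} $(\kappa,a)$. A condition is a function $p$ on a set of indices such that $p(\kappa,a,\xi)\in2^{<\kappa}$, and such that for every regular $\lambda$ fewer than $\lambda$ indices in $\dom p$ have level $\le\lambda$. Conditions are ordered by coordinatewise extension. This is Easton's forcing; so if $G$ is generic, then $V[G]$ satisfies \textbf{ZFC}, also with predicates for $V$ and $G$ \cite[Theorem 15.18]{Jech}. The forcing is countably closed and adds no countable sequences of elements of $V$.

Let $\PP_\alpha$ be the set of conditions on the levels below $\alpha$. Let $\Pi$ be the group of permutations of the indices on these levels that map each cell $(\kappa,a)$ onto $(\kappa,\gamma_\kappa a)$, for some $\gamma\in\prod_{\kappa<\alpha}\Gamma_\kappa$. Let $\Pi^*$ be the subgroup that preserves every cell. We view $\prod_{\kappa<\alpha}\Gamma_\kappa$ as the subgroup of $\Pi$ that leaves the third coordinate alone.

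A finite set $t$ of indices \emph{supports} a $\PP_\alpha$--name if every $\pi\in\Pi$ that fixes $t$ pointwise fixes the name. With $\Pi^*$ in place of $\Pi$ we say that $t$ \emph{$*$--supports} the name. Let $\HS_\alpha$ and $\HS^*_\alpha$ be the classes of names that hereditarily have supports and $*$--supports, respectively. They increase with $\alpha$. Their values under $G$, for all $\alpha$, form classes
\[
V\subseteq N\subseteq N^*\subseteq V[G]\,.
\]

Both $N$ and $N^*$ are models of \ZF. Indeed, each is an increasing union of ordinary symmetric extensions, and so is transitive and closed under the G\"odel operations. Each subset of $N$ in $V[G]$ is contained in the set of values of the names in some $\HS_\alpha$ below some rank, and this set has an invariant name. The same holds for $N^*$. Hence the criterion of \cite[Theorem 13.9]{Jech} applies.

In each argument below we fix a sufficiently large $\alpha$, and $\Vdash$ refers to $\PP_\alpha$.

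\begin{lemma}\label{restrict}
If $p\Vdash\varphi$ and $t$ $*$--supports the names in $\varphi$, then $p|t\Vdash\varphi$.
\end{lemma}

\begin{proof}
Let $q\le p|t$. A cell of level $\kappa$ has $\kappa^+$ indices, of which $p$ and $q$ use fewer than $\kappa$. So some $\pi\in\Pi^*$ fixes $t$ pointwise and moves $\dom p\setminus t$ off $\dom q$. Then $\pi p$ forces $\varphi$ and is compatible with $q$.
\end{proof}

For $a\in M_\kappa$ let $\bar a$ be the set of the generic functions $\kappa\to2$ indexed by the cell $(\kappa,a)$. The canonical names of these sets are fixed by $\Pi^*$, and are permuted by $\Pi$ as the cells are. Thus $\bar M_\kappa=\{\bar a:a\in M_\kappa\}$ is a copy of $M_\kappa$. Every sequence in $V$ of $\Gamma_\kappa$--invariant relations on the $M_\kappa$ has its copy in $N$.

\begin{lemma}\label{blind}
For every $Y\in N$ there is an ordinal $\beta$ with the following property. If $D\in N$, then for all but finitely many levels $\kappa\ge\beta$ we have
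\[
(y,\bar a,\bar b)\in D\ \Rightarrow\ (y,\overline{\gamma a},\overline{\gamma b})\in D\qquad(y\in Y,\ a,b\in M_\kappa,\ \gamma\in\Gamma_\kappa)\,.
\]
\end{lemma}

\begin{proof}
Take $\beta$ such that $Y$, and hence each $y\in Y$, has a name in $\HS_\beta$. Let $t$ support a name for $D$, and let $\kappa\ge\beta$ be a level that does not occur in $t$. If $(y,\bar a,\bar b)\in D$, then by Lemma \ref{restrict} this is forced by a condition in $G$ without indices of level $\kappa$. Letting $\gamma$ act on level $\kappa$ alone, we fix this condition and the names for $y$ and $D$.
\end{proof}

The proof of the next proposition is deferred to the appendix.

\begin{proposition}\label{bpi}
$N^*$ satisfies $\mathrm{BPI}$.
\end{proposition}

\begin{proposition}\label{average}
If every $\Gamma_\kappa$ is $\Lambda$--averageable in $V$, then $E=\Hom(\Lambda,\T)$ is an injective abelian group in $N$.
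\end{proposition}

\begin{proof}
The $\Lambda$--module $E$ is the same in $V$, $N$ and $N^*$. Let $(A\subseteq C,f)$ be a problem for $E$ in $N$, with names in $\HS_\alpha$. By Proposition \ref{bpi} and Lemma \ref{basic} it has a solution in $N^*$, with a name $\dot g$ that we may suppose to be in $\HS^*_\alpha$. Let $t$ support the names of the problem and $*$--support $\dot g$. By Lemma \ref{restrict} some $p\in G$ with $\dom p\subseteq t$ forces that $\dot g$ is a solution.

Let $\Delta$ be the subgroup of $\prod_{\kappa<\alpha}\Gamma_\kappa$ that fixes every cell meeting $t$. Enlarging $t$ if necessary, we may assume that $\Delta$ has a $\Lambda$--mean for its action on the cells. As $\Delta$ fixes $t$ pointwise, $p$ forces $\gamma^{-1}\dot g$ to be a solution for every $\gamma\in\Delta$.

Let $X\subseteq\HS_\alpha$ be a $\Pi$--invariant set containing the names that occur in $\dot C$. Let $\dot c\in X$ have a support $u\supseteq t$. For $z\in E$, $\gamma\in\Delta$ and any condition $q$, symmetry and Lemma \ref{restrict} give
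\[
q\Vdash(\dot c,\check z)\in\gamma^{-1}\dot g\quad\Longleftrightarrow\quad\gamma(q|u)\Vdash(\gamma\dot c,\check z)\in\dot g\,.
\]
The right--hand side depends only on the action of $\gamma$ on the finitely many cells that meet $u$. Therefore $p$ forces that
\[
h(c)=\int(\gamma^{-1}\dot g)(c)\,d\gamma
\]
is defined for all $c\in\dot C$. On any finite subset of $\dot C$ this $h$ agrees with a single linear combination of solutions whose coefficients add up to $1$. So $h$ is a solution.

It remains to see that $h\in N$. Let $\dot h$ be the name that puts the pair $(\dot c,\check z)$ into $h$ under the condition $q$, whenever $\dot c\in X$, $z\in E$, $q\le p$ and
\begin{equation}\label{name}
q\Vdash\dot c\in\dot C\ \wedge\ \int(\gamma^{-1}\dot g)(\dot c)\,d\gamma=\check z\,.
\end{equation}
Let $\pi\in\Pi$ fix $t$ pointwise. It acts on the cells as some $\delta\in\Delta$ does. For $\gamma\in\Delta$ the permutation $\gamma\delta^{-1}\pi\gamma^{-1}$ lies in $\Pi^*$ and fixes $t$ pointwise, so it fixes $\dot g$. In other words,
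\[
\pi\gamma^{-1}\dot g=(\gamma\delta^{-1})^{-1}\dot g\,.
\]
Applying $\pi$ to (\ref{name}) and using (\ref{inv}), we obtain (\ref{name}) for $\pi q$ and $\pi\dot c$. Thus $t$ supports $\dot h$, and $\dot h\in\HS_\alpha$.
\end{proof}

\subsection{Two Separations}

\begin{theorem}\label{tree}
If $\mathbf{ZF}$ is consistent, then so is $\mathbf{ZF}$ together with the statements that $\T$ is injective and that $\mathrm{BPI}$ is not forceable. In particular, Grothendieck's theorem implies neither $\mathrm{BPI}$ nor $\mathrm{SVC}$.
\end{theorem}

\begin{proof}
Let every $M_\kappa$ be the ordered tree, and $\Gamma_\kappa$ its automorphism group. By Lemma \ref{mean} and Proposition \ref{average}, $\T$ is injective in $N$.

Suppose that, in $N$, a condition $r$ of a forcing $Y$ forces BPI. Take $\beta$ for $Y$ as in Lemma \ref{blind}, and let $L$ consist of the first $\omega$ levels $\ge\beta$. The forest $\bigcup_{\kappa\in L}\bar M_\kappa$ belongs to $N$. Call an orientation of its edges \emph{good} if at most one edge leaves each vertex. Every finite forest has a good orientation, towards chosen roots. By compactness, some $r'\le r$ forces some $Y$--name $\tau\in N$ to be a good orientation of the whole forest. The set
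\[
D=\{(y,u,v):y\le r'\text{ and }y\text{ forces that }\tau\text{ has an edge from }u\text{ to }v\}
\]
is in $N$. Pick $\kappa\in L$ for which Lemma \ref{blind} applies to $D$. Some $y\le r'$ decides the direction of some edge of $\bar M_\kappa$, say $(y,\bar a,\bar b)\in D$. There is $\gamma\in\Gamma_\kappa$ that fixes $a$ and moves $b$. Then also $(y,\bar a,\overline{\gamma b})\in D$, so $y$ forces two edges to leave $\bar a$. This is a contradiction.
\end{proof}

\begin{theorem}\label{spectrum}
For every set $P\in V$ of primes there is a model $N\supseteq V$ of $\mathbf{ZF}$ in which an abelian group embeds into an injective group precisely when it has no element whose order belongs to $P$.
\end{theorem}

\begin{proof}
If $\kappa=\aleph_{\delta+p}$ with $\delta$ a limit ordinal and $p\in P$, let $\Gamma_\kappa=\Z/p$ act on $M_\kappa=\Z/p$. On the other levels take the trivial group on one point. Let $\Lambda=\Z[1/p:p\in P]$. By Example \ref{cyclic} and Proposition \ref{average}, $E=\Hom(\Lambda,\T)$ is injective in $N$. It is non--zero, and it has an element of order $\ell$ for every prime $\ell\notin P$, because $\Lambda/\ell\Lambda\cong\Z/\ell$. By part 1 of Lemma \ref{basic}, every group in $N$ without elements of order in $P$ embeds into an injective group.

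Conversely, suppose that an injective group $Y$ of $N$ has an element $z$ of order $p\in P$. Take $\beta$ for $Y$ as in Lemma \ref{blind}, and an infinite set $L\in V$ of levels $\kappa\ge\beta$ with $\Gamma_\kappa=\Z/p$. In $N$ form the vector space $C$ over $\Z/p$ generated by a symbol $w$ and the elements of $\bigcup_{\kappa\in L}\bar M_\kappa$, subject to the relations $\overline{a+1}=\bar a+w$. Any finitely many of these relations can be satisfied in $\Z/p$ with $w=1$, so $w\neq0$ in $C$. Hence there is a homomorphism $h:C\to Y$ in $N$ with $h(w)=z$.

Apply Lemma \ref{blind} to the set of triples $(h(\bar a),\bar a,\bar a)$. It shows that $h$ is constant on $\bar M_\kappa$ for some $\kappa\in L$. But then $z=h(\bar1)-h(\bar0)=0$, a contradiction.
\end{proof}

Taking for $P$ the set of all primes, we obtain the following.

\begin{corollary}
If $\mathbf{ZF}$ is consistent, then it is consistent with $\mathbf{ZF}$ that the abelian groups which embed into injective groups are exactly the torsion--free ones. In particular, the existence of a non--zero injective abelian group does not imply $\mathrm{EIA}$.
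\end{corollary}

\section{Appendix: Ultrafilters in $N^*$}

Proposition \ref{bpi} is a variant of the theorem of Halpern and L\'evy \cite{HL}, which Stefanovi\'c \cite{Stef} extended to other forcings. We prove it by the method of Harrington's proof of the Halpern--L\"auchli theorem, which Ransom \cite{Ransom} adapted to models of this kind. We give the details because our model involves many different forcings at once. The following lemma is applied in $V$.

\begin{lemma}\label{delta}
For every infinite cardinal $\theta$ and every $n\in\omega$ there are cardinals $\lambda_1,\dots,\lambda_n$ with the following property. Let $J_1,\dots,J_n$ be disjoint sets of these sizes. To each $e\in\prod_kJ_k$ assign a colour $c_e<\theta$, and a finite function $q_e$ with values in $\theta$ whose domain contains the entries of $e$. Then there are infinite sets $H_k\subseteq J_k$ such that, for all $e,e'\in\prod_kH_k$,
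\begin{enumerate}
\item $c_e=c_{e'}$;
\item $q_e$ and $q_{e'}$ agree wherever both are defined;
\item $\dom q_e\cap\bigcup_kH_k$ is the set of entries of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\mu=\theta+\lambda_1+\dots+\lambda_{n-1}$ and $\lambda_n=(2^\mu)^+$. Let $e$ range over $\prod_{k<n}J_k$, and for $x\in J_n$ set
\[
W_x=\bigcup_{k<n}J_k\ \cup\ \bigcup_e\dom q_{ex}\,.
\]
This set contains $x$ and has size at most $\mu$. By the $\Delta$--system lemma \cite[Theorem 9.19]{Jech}, there are $\lambda_n$ elements $x$ whose sets $W_x$ form a $\Delta$--system. Its root $W$ contains $\bigcup_{k<n}J_k$, and we may assume that none of these $x$ lies in $W$.

Consider $W_x$ as a structure with constants for the points of $W$ and with the partial functions $q_{ex}$ into $\theta$. There are at most $2^\mu$ isomorphism types of such structures, and at most $2^\mu$ functions $e\mapsto c_{ex}$. Choose an infinite set $H_n$ of our elements $x$ on which both are constant. Fix $x_0\in H_n$, and obtain $H_1,\dots,H_{n-1}$ by applying the induction hypothesis to the $q_{ex_0}$ and $c_{ex_0}$.

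Item 1 is clear. For item 2, compare $q_{ex}$ and $q_{e'x'}$. If $x=x'$, use the isomorphism of $W_x$ with $W_{x_0}$. If $x\neq x'$, their common domain lies in $W$, where they coincide with $q_{ex_0}$ and $q_{e'x_0}$. Item 3 holds for the points of $H_k$ with $k<n$ because these lie in $W$. It holds for $y\in H_n$ because $y\in W_y\setminus W$ belongs to no other $W_x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bpi}]
Let $\dot B\in\HS^*_\alpha$ name a non--trivial Boolean algebra, together with its operations, where $\alpha>\omega_1$. Let $s$ be a $*$--support of $\dot B$, and let $p_0\in G$ with domain $s$ force that $\dot B$ is such an algebra. Write $\Sigma$ for the pointwise stabiliser of $s$ in $\Pi^*$. Choose a $\Sigma$--invariant set $X\subseteq\HS^*_\alpha$, closed under forming canonical names for complements, such that $p_0$ forces the values of the names in $X$ to be exactly the elements of $\dot B$. Write $\dot b^1$ for $\dot b$, and $\dot b^0$ for its complement.

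A set $F\subseteq\PP_\alpha\times X$ is a name for a subset of $\dot B$. Call $F$ \emph{consistent} if $p_0$ forces that no finite meet of elements of this subset is zero. By Zorn's lemma in $V$ there is a maximal $\Sigma$--invariant consistent $F$. It belongs to $\HS^*_\alpha$. Let $\mathcal I$ denote the ideal generated by the complements of its elements, which $p_0$ forces to be proper. By genericity, $F$ names an ultrafilter once we have proved the following.

\smallskip\noindent\emph{Claim. Let $t\supseteq s$ be a $*$--support of $\dot b\in X$, and let $p\le p_0$ have domain $t$. Then $(p',\dot b^{\varepsilon})\in F$ for some $\varepsilon\in2$ and some $p'\le p$ with domain $t$.}\smallskip

Let $t\setminus s=\{i_1,\dots,i_n\}$. Strengthening $p$, we may assume that $p(i_k)$ and $p(i_l)$ are incomparable whenever $i_k\neq i_l$ lie in the same cell. Take new sets $J_1,\dots,J_n$ as in Lemma \ref{delta} for $\theta=|\PP_\alpha|$, and regard the members of $J_k$ as additional indices in the cell of $i_k$. Let $\mathbb S$ be the forcing whose conditions are the finite conditions on $s\cup\bigcup_kJ_k$ that extend $p_0$.

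A \emph{placement} is an injection $d$ from a finite subset of $s\cup\bigcup_kJ_k$ into the original indices that respects cells and is the identity on $s$. If its domain is large enough, it carries $r\in\mathbb S$ to a condition $dr\in\PP_\alpha$. It also carries $e\in\prod_kJ_k$ to the name $\dot b_{de}=\pi\dot b$, where $\pi\in\Sigma$ is any permutation with $\pi i_k=d(e_k)$ for all $k$. We say that $r$ \emph{forbids} a finite partial function $\sigma$ from $\prod_kJ_k$ to $2$ if
\[
dr\Vdash\bigwedge_{e\in\dom\sigma}\dot b_{de}^{\,\sigma(e)}\in\mathcal I\,.
\]
This is independent of $d$, since two placements differ on their common domain by an element of $\Sigma$. It persists when $r$ is strengthened or $\sigma$ is extended. No $r$ forbids all functions on a given finite domain, because the corresponding meets have join $1$. By compactness in the $\mathbb S$--generic extension, there is an $\mathbb S$--name $\dot v$ for a total function $\prod_kJ_k\to2$ of which no finite part is forbidden by a member of the generic filter.

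For each $e$ choose $q_e\in\mathbb S$ that decides $\dot v(e)$ and extends the copy of $p$ on $s\cup\{e_1,\dots,e_n\}$. Colour $e$ by the value decided, and by the condition on $t$ obtained by copying back the restriction of $q_e$ to this set. Lemma \ref{delta} gives sets $H_k$, and a common colour $(\varepsilon,p')$ with $p'\le p$. By the maximality of $F$ it suffices to show that
\[
F\cup\{(\pi p',\pi\dot b^{\varepsilon}):\pi\in\Sigma\}
\]
is consistent.

If it is not, there are $\pi_1,\dots,\pi_m\in\Sigma$, with $m\ge1$, and a condition $r$ below all $\pi_lp'$ that forces $\bigwedge_l\pi_l\dot b^\varepsilon\in\mathcal I$. By Lemma \ref{restrict} we may assume that $\dom r=\bigcup_l\pi_lt$. The sets $U_k=\{\pi_li_k:1\le l\le m\}$ are pairwise disjoint. Indeed, at a common point of $U_k$ and $U_{k'}$ the condition $r$ would extend both $p(i_k)$ and $p(i_{k'})$, with $i_k$ and $i_{k'}$ in the same cell.

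So there is a placement $d$ with range $\dom r$ that maps a subset of $H_k$ onto $U_k$ for each $k$. Write $r=dr^*$, and let $e^l\in\prod_kH_k$ be the tuple with $d(e^l_k)=\pi_li_k$. Then $r^*$ forbids the function $\sigma$ with constant value $\varepsilon$ on $\{e^1,\dots,e^m\}$. By item 2 of Lemma \ref{delta} the $q_{e^l}$ agree with one another. By item 3 the domain of $q_{e^l}$ meets that of $r^*$ only in $s$ and the entries of $e^l$, and there $r^*$ extends $q_{e^l}$ because $r\le\pi_lp'$. Hence $r^*$ and all the $q_{e^l}$ have a common extension. It forbids $\sigma$ and forces $\sigma\subseteq\dot v$, contrary to the choice of $\dot v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGS} P. Aczel, B. van den Berg, J. Granstr\"om and P. Schuster, Are there enough injective sets? \emph{Studia Logica} 101 (2013), 467--482. arXiv:1111.5180.

\bibitem{Baer} R. Baer, Abelian groups that are direct summands of every containing abelian group. \emph{Bull. Amer. Math. Soc.} 46 (1940), 800--806.

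\bibitem{Barr} M. Barr, Toposes without points. \emph{J. Pure Appl. Algebra} 5 (1974), 265--280.

\bibitem{BL} A. Bauer and P. L. Lumsdaine, On the Bourbaki--Witt principle in toposes. \emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013), 87--99.

\bibitem{Bell} J. L. Bell, \emph{Set Theory: Boolean--Valued Models and Independence Proofs}, 3rd ed. Oxford University Press, 2005.

\bibitem{Blass} A. Blass, Injectivity, projectivity, and the axiom of choice. \emph{Trans. Amer. Math. Soc.} 255 (1979), 31--59.

\bibitem{Blass83} A. Blass, Cohomology detects failures of the axiom of choice. \emph{Trans. Amer. Math. Soc.} 279 (1983), 257--269.

\bibitem{Blech} I. Blechschmidt, Flabby and injective objects in toposes. arXiv:1810.12708.

\bibitem{DT} M. Di Nasso and E. Tachtsis, Idempotent ultrafilters without Zorn's lemma. \emph{Proc. Amer. Math. Soc.} 146 (2018), 397--411.

\bibitem{Ellis} R. Ellis, Distal transformation groups. \emph{Pacific J. Math.} 8 (1958), 401--405.

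\bibitem{Tohoku} A. Grothendieck, Sur quelques points d'alg\`ebre homologique. \emph{T\^ohoku Math. J.} 9 (1957), 119--221.

\bibitem{HL} J. D. Halpern and A. L\'evy, The Boolean prime ideal theorem does not imply the axiom of choice. In \emph{Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I (1971), 83--134.

\bibitem{Hamana} M. Hamana, Injective envelopes of operator systems. \emph{Publ. Res. Inst. Math. Sci.} 15 (1979), 773--785.

\bibitem{HarSno} N. Harman and A. Snowden, Oligomorphic groups and tensor categories. arXiv:2204.04526.

\bibitem{JechAC} T. Jech, \emph{The Axiom of Choice}. North--Holland, 1973.

\bibitem{Jech} T. Jech, \emph{Set Theory}, 3rd ed. Springer, 2003.

\bibitem{dJE} T. de Jong and M. H. Escard\'o, Examples and counterexamples of injective types. arXiv:2601.12536.

\bibitem{KTV} T. K\'atay, L. M. T\'oth and Z. Vidny\'anszky, The CSP dichotomy, the axiom of choice, and cyclic polymorphisms. arXiv:2310.00514.

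\bibitem{McLarty} C. McLarty, The large structures of Grothendieck founded on finite--order arithmetic. \emph{Rev. Symb. Log.} 13 (2020), 296--325.

\bibitem{Morillon} M. Morillon, Linear extenders and the axiom of choice. arXiv:1901.05146.

\bibitem{GP} N. Popescu and P. Gabriel, Caract\'erisation des cat\'egories ab\'eliennes avec g\'en\'erateurs et limites inductives exactes. \emph{C. R. Acad. Sci. Paris} 258 (1964), 4188--4190.

\bibitem{Ransom} B. Ransom, On BPI in symmetric extensions, Part 1. arXiv:2511.21684.

\bibitem{Stef} N. Stefanovi\'c, Alternatives to the Halpern--L\"auchli theorem. \emph{Ann. Pure Appl. Logic} 174 (2023).

\bibitem{Warfield} R. B. Warfield, Jr., Decompositions of injective modules. \emph{Pacific J. Math.} 31 (1969), 263--276.

\end{thebibliography}

\end{document}
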